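\documentclass[amsmath,amssymb,preprint,aps,nofootinbib]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\d{{\rm d}}
\def\Im{{\rm Im}\,}

\begin{document}

\title{All Exactly Thermal Worldlines and Clocks for the Superfluid Davies-Unruh Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all worldlines and clocks on which a pointlike detector can respond
exactly thermally to the ground state of first and second sound. The
temperature $T$ is attainable if and only if every retarded sonic time is an
operator monotone function of $e^{2\pi T\tau}$, where $\tau$ is the clock.
Finitely many detector channels suffice if and only if these functions are
rational. A detector keeping Newtonian time therefore needs infinitely many
channels, or a noisy coupling. Its lowest temperature is then twice the
Davies-Unruh value. For rectilinear motion we also find all thermal
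worldlines at nonzero ambient temperature.
\end{abstract}

\maketitle

An observer who accelerates uniformly through the Minkowski vacuum finds it
to be thermal. This is the Davies-Unruh (D-U) effect
\cite{fulling,davies,unruh76}, the flat-space relative of black hole
radiance \cite{hawking}. Unruh's discovery that sound in a fluid propagates
on an effective spacetime \cite{unruh81} suggested that both effects might be
studied in the laboratory.

In 1992, Comer \cite{comer} carried the D-U effect over to superfluid
${\rm He}^4$. He neglected the mixing of first and second sound and gave each
sound a flat metric. A detector coupled to one sound, and moving on a
hyperbola of its metric, then reads the temperature
\beq
   T_a=\frac{\hbar\,\alpha}{2\pi k_B u_a}\ ,\qquad a=1,2\ , \label{DU}
\eeq
where $\alpha$ is the acceleration and $u_a$ is the speed of that sound. He
regarded the argument as heuristic, because his detector must tick in sonic
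proper time, whereas an ion in helium keeps Newtonian time.

Later work has gone around this difficulty in two ways. One is to impose a
clock on the detector by driving it \cite{fedichev,retzker}. With a suitable
clock even a detector at rest is thermal \cite{martinetti,olson,tian}. The
other is to keep Newtonian time and use a circular orbit
\cite{biermann,gooding,third}, at the price of a temperature which depends on
the energy gap. Ambient heat baths \cite{bunney} and couplings that change
sign \cite{parry} have been studied in this setting. The exactly thermal
vacuum examples known to us all lie on straight lines or hyperbolas, and rest
on a conformal symmetry. Such a symmetry is unavoidable if a whole region is
to be thermal under a geometric flow \cite{sorce}, but that result does not
constrain a single worldline. For a single worldline, Matsuda \cite{matsuda}
has recently related the large-gap tail of the response to the continuation
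of the motion into complex time. We use the same continuation.

Our purpose is to decide, for every subsonic worldline and every clock,
whether some local coupling makes the response exactly thermal at all gaps.
We keep the mixing of the two sounds. We derive a necessary condition, show by
an explicit construction that it is sufficient, and then apply it to the
Newtonian ion. Except in Eqs.~(\ref{DU}) and (\ref{Tmin}) we set
$\hbar=k_B=1$.

We start from Landau's two-fluid equations \cite{landau,putterman},
linearized about a homogeneous state at rest. Let $S$ be the entropy per unit
volume. As in Ref.~\cite{comer}, introduce potentials by
$\vec v_s=\nabla\phi_1$ and $\rho_n(\vec v_n-\vec v_s)=S\nabla\phi_2$. For the
column vectors $\phi=(\phi_1,\phi_2)$ and $q=(\delta\rho,\delta S)$ the
equations read
\beq
   q_{,t}=-M\nabla^2\phi\ ,\qquad \phi_{,t}=-Cq\ ,\qquad
   M=\begin{pmatrix}\rho&S\\ S&S^2/\rho_n\end{pmatrix}\ ,
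\eeq
where $C$ is the Hessian of the energy density with respect to $(\rho,S)$.
The Lagrangian density is
$\frac12(\phi_{,t}\cdot C^{-1}\phi_{,t}-\phi_{,i}\cdot M\phi_{,i})$. Now $C$
is positive definite by thermodynamic stability, and so is $M$, since
$\det M=S^2\rho_s/\rho_n$. A constant change of basis therefore diagonalizes
both forms, with no further approximation. The normal modes $\psi_1,\psi_2$
are independent massless fields. Their squared speeds are the eigenvalues of
$CM$, and we take $u_1>u_2$.

For vectors $X=(t,\vec x)$ put
\beq
   \eta_a(X,X')=tt'-\vec x\cdot\vec x\,'/u_a^2\ ,\qquad
   \sigma_a(X)=\eta_a(X,X)\ ,\qquad
   V_a=\{\,t\ge|\vec x|/u_a\,\}\ .
\eeq
Note that $V_2\subset V_1$, and that $\eta_a\ge0$ on $V_a\times V_a$. Let the
modes be in equilibrium at an ambient temperature $T_0=\kappa_0/2\pi\ge0$.
With a convenient normalization their two-point functions are
\beq
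   \langle\psi_a(X)\psi_a(X')\rangle=-\frac{\kappa_0^2}{16\pi^2}\,
   \frac{\sinh(\kappa_0r)/(\kappa_0r)}
   {\sinh[\kappa_0(\Delta t-r)/2]\,\sinh[\kappa_0(\Delta t+r)/2]}\ ,
   \label{wight}
\eeq
where $r=|\Delta\vec x|/u_a$ and $\Delta t$ means $t-t'-i0$. At $T_0=0$ this
is $-1/[4\pi^2\sigma_a(X-X')]$.

The detector follows a smooth worldline $X(\tau)$, $-\infty<\tau<\infty$. The
parameter $\tau$ is its clock, meaning the time with respect to which its gap
$E$ is constant. It has a ground state $|0\rangle$ and an excited level with
finitely or countably many states $|j\rangle$, which we call
channels.\footnote{The channels may equally well be separate runs of a
two-level detector whose counts are added.} The interaction is
\beq
   H_{int}=\chi(\tau)\sum_j\big(|j\rangle\langle0|+|0\rangle\langle j|\big)
   O_j(\tau)\ ,\qquad
   O_j(\tau)=\sum_a\big(D_{ja}(\tau)\psi_a\big)(X(\tau))\ .
\eeq
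Here $\chi$ is a switching function, and $D_{ja}(\tau)$ is any differential
operator of finite order whose coefficients are smooth real functions of
$\tau$. We use the wave equation to remove all but first time derivatives
from $D_{ja}$. The detector couples to sound $a$ if some $D_{ja}$ is not
identically zero. We write $u$ and $V$ for the speed and cone of the slowest
sound to which it couples, and assume that $\dot X$ lies in the interior of
$V$. Comer's detector has one channel, one sound and no derivatives.

To lowest order the total excitation probability is
$\int\!\!\int\chi(\tau)\chi(\tau')e^{-iE(\tau-\tau')}W(\tau,\tau')
\,\d\tau\,\d\tau'$, where $W=\sum_j\langle O_j(\tau)O_j(\tau')\rangle$.
We call the detector {\em thermal at $T>0$} if
\beq
   W(\tau,\tau')=\int\frac{\d E}{2\pi}\,F(E)\,e^{iE(\tau-\tau')}\ ,\qquad
   F(E)=e^{-E/T}F(-E)\ , \label{kms}
\eeq
for a nonzero, polynomially bounded function $F$. This is stationarity
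together with detailed balance, the usual criterion \cite{fewster}.

Put $\kappa=2\pi T$ and $y=e^{\kappa\tau}$. Let $\Sigma$ be the strip
$0<\Im z<1/2T$, which $e^{\kappa z}$ maps onto the upper half plane. We call
the worldline {\em admissible at $T$} if $X(\tau)$ is the continuous boundary
value of a holomorphic function on $\Sigma$ with
\beq
   \Im X(z)\in V\qquad\hbox{and, if $T_0>0$,}\qquad
   \big(1/2T_0,\vec0\,\big)-\Im X(z)\in V\ . \label{adm}
\eeq
The first condition says that for every unit vector $\vec n$ the retarded time
\beq
   U_{\vec n}=t-\vec n\cdot\vec x/u
\eeq
has a nonnegative imaginary part when $y$ is in the upper half plane. By
L\"owner's theorem \cite{loewner,donoghue}, this holds exactly when
$U_{\vec n}$ is an operator monotone function of $y>0$. The two conditions
together confine $X(z)$ to the kind of tube that appears in the relativistic
KMS condition of Bros and Buchholz \cite{bros}.

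We now show that a thermal detector has an admissible worldline. Take
$T_0=0$ for the moment. Let $\Phi(\tau)$ be the direct sum over $j$ of the
one-phonon vectors that the $O_j(\tau)$ create from the ground state. By
Eq.~(\ref{kms}), after smearing in $\tau$, these vectors have the same inner
products as the functions $e^{-iE\tau}$ in $L^2(F\,\d E/2\pi)$. Hence for
every vector $h$ there is a $q_h$ in that space, depending antilinearly and
boundedly on $h$, with
\beq
   \langle h,\Phi(\tau)\rangle=\int\frac{\d E}{2\pi}\,q_h(E)F(E)\,
   e^{-iE\tau}\ .
\eeq
Detailed balance makes $e^{2E\,\Im z}F(E)$ integrable for $z\in\Sigma$. So
the right side continues holomorphically to $\Sigma$, and it grows at most
like a power of $1/\Im z$ at the real axis. When its boundary value is a
smooth function, the continuation is continuous up to the axis
\cite{hormander}.

Choose a channel and a sound with $D_{ja}\ne0$, and drop the labels. Let
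$\zeta$ lie in the tube ${\cal T}=\mathbb R^4+i\,{\rm int}\,V_a$, and take for
$h$ the complex conjugate of the mode function
$e^{ik\cdot\zeta}=e^{i(\omega\zeta^0-\vec k\cdot\vec\zeta)}$. This gives a
function $f(z,\zeta)$, holomorphic on $\Sigma\times{\cal T}$. Up to a
constant factor its boundary value is
\beq
   f(\tau,\zeta)=D(\tau)\,\sigma(X(\tau)+\zeta)^{-1}\ , \label{f}
\eeq
with $D$ acting on $\zeta$. This is not identically zero, since it is the
Laplace transform of the symbol of $D$ on the sound cone. The function $f$
and all of its $\zeta$-derivatives are continuous up to the real axis.

The position of the detector can be recovered from the pole of $f$, by an
argument modeled on Kronecker's test for rational functions. The polynomial
$\sigma(X+\zeta)$ is irreducible. Let $m\ge1$ be the least integer for which
$\sigma(X(\tau)+\zeta)^mf(\tau,\zeta)$ is a polynomial in $\zeta$ for every
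$\tau$, and let $\tau_0$ be a time at which the full power $m$ is needed.
Consider the equation
\beq
   B(\zeta)f(z,\zeta)=A(\zeta)\ ,\qquad
   \deg A<2m\ ,\qquad \deg\,(B-\sigma(\zeta)^m)<2m\ , \label{lin}
\eeq
for unknown polynomials $A$ and $B$. Comparing Taylor coefficients at one
point of ${\cal T}$ turns it into a linear system in finitely many unknowns.
Its coefficients are holomorphic in $z$ and continuous up to the real axis.
For every real $\tau$ it has a solution with $B=\sigma(X(\tau)+\zeta)^m$. At
$\tau_0$ the solution is unique, because any $B$ must be divisible by this
one. Hence some square subsystem has a determinant $\Theta(z)$ with
$\Theta(\tau_0)\ne0$.

Cramer's rule now defines $A_z$ and $B_z$ meromorphically on $\Sigma$. The
terms of degree $2m-1$ in $\sigma(X+\zeta)^m$ are
$2m\,\sigma(\zeta)^{m-1}\eta(X,\zeta)$. Thus $X$ is a linear function of the
coefficients of $B$, and it too continues meromorphically. Eq.~(\ref{lin}) and
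the relation $B_z=\sigma(X(z)+\zeta)^m$ hold on a real interval around
$\tau_0$, so they hold throughout $\Sigma$.

Fix $z$ with $\Theta(z)\ne0$, so that Eq.~(\ref{lin}) has only one solution.
Then $\sigma(X(z)+\zeta)$ does not divide $A_z$. Otherwise we could replace
this factor in $A_z$ and $B_z$ by $\sigma(\zeta)+c$, for any constant $c$,
and obtain more solutions. Since $f(z,\cdot)=A_z/B_z$ is holomorphic in
${\cal T}$, it follows that $\sigma(X(z)+\zeta)$ has no zero there. But if
$\Im X(z)\notin V_a$, then $\Im X(z)+(s,\vec0\,)$ is null for some $s>0$, and
$\zeta=-{\rm Re}\,X(z)+i(s,\vec0\,)$ is such a zero. We conclude that
$\Im X(z)\in V_a$.

Apply this to the slowest coupled sound. A meromorphic function with
nonnegative imaginary part has no poles, so each $U_{\vec n}$ is holomorphic
on $\Sigma$. By boundary uniqueness \cite{duren}, $\Theta(\tau)\ne0$ for
almost every real $\tau$, and at those times $X(z)$ tends to $X(\tau)$. The
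bounded holomorphic function $e^{iU_{\vec n}}$ is the Poisson integral of its
boundary values \cite{duren}. It is therefore continuous up to the whole real
axis, and so is $U_{\vec n}$. This proves the first part of Eq.~(\ref{adm}).

For $T_0>0$ we use the doubled one-phonon space of Araki and Woods
\cite{araki}. If $p$ is the symbol of $D$ and $\nu=1/(e^{\omega/T_0}-1)$, the
two components of $\Phi$ are $(1+\nu)^{1/2}p\,e^{ik\cdot X}$ and
$\nu^{1/2}\bar p\,e^{-ik\cdot X}$. Pairing the first with the conjugate of
$(1+\nu)^{-1/2}e^{ik\cdot\zeta}$ gives Eq.~(\ref{f}) again. The conjugate of
$\nu^{-1/2}e^{-\omega/2T_0}e^{ik\cdot\zeta}$ is also normalizable for
$\zeta\in{\cal T}$. Pairing it with the second component gives a function of
the same form, with $X$ replaced by $i(1/2T_0,\vec0\,)-X$. The argument above
then yields both parts of Eq.~(\ref{adm}).

We turn to the converse, and construct a thermal detector on any admissible
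worldline. A function with nonnegative imaginary part in the upper half
plane, which is real and continuous on $y>0$, has a unique representation
\cite{donoghue}
\beq
   U(y)=c+c'y+\int_{(-\infty,0]}\left(\frac1{\lambda-y}
   -\frac{\lambda}{1+\lambda^2}\right)\d\mu(\lambda)\ ,\qquad
   c'\ge0\ ,\quad\mu\ge0\ . \label{nev}
\eeq
Regard $c'$ as an atom of $\mu$ at $\lambda=\infty$, and put
$b_\lambda(\tau)=y^{1/2}/(y-\lambda)$ and $b_\infty(\tau)=y^{1/2}$. The
measures belonging to the $U_{\vec n}$ depend linearly on $(1,\vec n)$ and are
all nonnegative. After multiplication by $\kappa$ they therefore combine into
one measure $P$ with values in $V$, and
\beq
   X(\tau)-X(\tau')=\frac2\kappa\sinh\frac{\kappa(\tau-\tau')}2\;
   L(\tau,\tau')\ ,\qquad
   L(\tau,\tau')=\int b_\lambda(\tau)b_\lambda(\tau')\,\d P(\lambda)\ .
   \label{chord}
\eeq
For each sound with $u_a\ge u$ define
\beq
   G_a(\tau,\tau')=\sigma_a(L)=\int\!\!\int(b_\lambda b_{\lambda'})(\tau)\,
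   (b_\lambda b_{\lambda'})(\tau')\;
   \eta_a\big(\d P(\lambda),\d P(\lambda')\big)\ . \label{G}
\eeq
The key point is that the measure in Eq.~(\ref{G}) is nonnegative, because
$P$ takes its values in $V\subset V_a$. Thus $G_a$ is a smooth, real,
positive semidefinite kernel. Any such kernel can be written as
\beq
   G_a(\tau,\tau')=\sum_jg_{ja}(\tau)g_{ja}(\tau')\ , \label{expand}
\eeq
by taking the $g_{ja}$ to be an orthonormal basis of its reproducing kernel
space. The $g_{ja}$ are smooth, the sum converges locally uniformly with all
derivatives, and the number of terms is the rank of $G_a$.

Let $T_0=0$ and take $O_j=g_{ja}\psi_a$. By Eq.~(\ref{chord}),
$\sigma_a(X-X')=(4/\kappa^2)\sinh^2[\kappa(\tau-\tau')/2]\,G_a$. The kernel
$G_a$ then cancels from $W=-G_a/4\pi^2\sigma_a$, leaving
\beq
   W=-\frac{\kappa^2}{16\pi^2\sinh^2[\kappa(\tau-\tau'-i0)/2]}\ ,\qquad
   F(E)=\frac1{2\pi}\,\frac{E}{e^{E/T}-1}\ . \label{planck}
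\eeq
This holds as an identity of distributions, since both expressions for $W$
are smooth multiples of $(\tau-\tau'-i0)^{-2}$. The two sounds are
uncorrelated, so $O_j=g_{j1}\psi_1+g_{j2}\psi_2$ simply doubles $F$. A single
transition with the noisy coupling $\sum_j\xi_jO_j$, where the $\xi_j$ are
independent standard Gaussian variables, has the same response on average.

The potentials are not themselves observable, so it is worth noting that a
coupling to $\delta\rho$, $\delta S$, $\vec v_s$ and $\vec v_n$ will also do.
Drop the label $a$ and set $u_a=1$. For $\ell,\ell'\in V_a$ the matrix
$\ell^\mu\ell'^\nu+\ell^\nu\ell'^\mu-\eta^{\mu\nu}\eta(\ell,\ell')$ is
positive semidefinite; this is the dominant energy condition for a scalar
field. As in Eq.~(\ref{G}), $2L^\mu L^\nu-G\eta^{\mu\nu}$ is then a positive
matrix kernel, and by Schur's product theorem so is its product with $G$.
Expand that product as $\sum_jg_j^\mu(\tau)g_j^\nu(\tau')$ and take
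$O_j=g_j^\mu\partial_\mu\psi$. We have
\beq
   \langle\partial_\mu\psi(X)\,\partial_\nu\psi(X')\rangle
   =\frac{4\Delta X_\mu\Delta X_\nu-\sigma\eta_{\mu\nu}}{2\pi^2\sigma^3}\ ,
   \qquad
   (2L^\mu L^\nu-G\eta^{\mu\nu})(4L_\mu L_\nu-G\eta_{\mu\nu})=6G^2\ .
\eeq
Hence $W=3\kappa^4/(16\pi^2\sinh^4[\kappa(\tau-\tau'-i0)/2])$. Its transform
is proportional to $E(E^2+\kappa^2)/(e^{E/T}-1)$, which again obeys
Eq.~(\ref{kms}).

Now let $T_0>0$, and suppose that the motion is along the $x$-axis. Put
$U_\pm=t\mp x/u_a$. Eq.~(\ref{adm}) gives $0\le\kappa_0\,\Im U_\pm\le\pi$, so
$e^{\kappa_0U_\pm}$ has the form (\ref{nev}). The scalar version of
Eq.~(\ref{chord}) then shows that
$\sinh(\kappa_0\Delta U_\pm/2)/\sinh(\kappa\Delta\tau/2)$ is a positive
kernel. The function $s/\sinh s$ has a positive Fourier transform. By Schur's
theorem,
\beq
   G_a=\frac{\kappa^2}{\kappa_0^2}\,
   \frac{\kappa_0\Delta x/u_a}{\sinh(\kappa_0\Delta x/u_a)}\,
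   \frac{\sinh(\kappa_0\Delta U_+/2)\sinh(\kappa_0\Delta U_-/2)}
   {\sinh^2(\kappa\Delta\tau/2)}
\eeq
is therefore a positive kernel. Choosing the couplings by
Eq.~(\ref{expand}) and using Eq.~(\ref{wight}), we obtain
Eq.~(\ref{planck}) once more.

This establishes part (i) of our main result. Parts (ii) and (iii), which
count the channels needed, are proved in the Appendix.

\medskip
\noindent{\bf Theorem.}
{\em
(i) A detector that is thermal at $T$ has a worldline that is admissible at
$T$. Conversely, suppose that a worldline is admissible at $T$, and that
$T_0=0$ or the motion is rectilinear. Then it carries a detector with the
exact Planck response (\ref{planck}), coupled to any chosen sounds of speed at
least $u$.

(ii) Let $T_0=0$. A worldline carries a thermal detector with finitely many
channels if and only if it is admissible and $X$ is a rational function of
$y=e^{2\pi T\tau}$.

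(iii) Let $T_0=0$. A worldline carries a thermal detector with one channel
and no derivatives if and only if it has one of the forms
\beq
   X=X_0+\ell\,\beta(y)\ ,\qquad
   X=X_0+\ell_1\beta_1(y)+\ell_2\beta_2(y)\ . \label{one}
\eeq
Here the $\beta$'s are increasing M\"obius functions on $y>0$, with distinct
poles in the second form. The vector $\ell$ is future timelike, and
$\ell_1,\ell_2$ are independent future null vectors. The second form, an arc
of a sonic hyperbola, is possible only for a detector coupled to a single
sound.
}
\medskip

Comer's worldline is $t=\kappa^{-1}\sinh\kappa\tau$,
$x=u_a\kappa^{-1}\cosh\kappa\tau$, with $\kappa=\alpha/u_a$. It has the second
form in Eq.~(\ref{one}) and $G_a=1$, which reproduces Eq.~(\ref{DU}). By part
(iii), his detector cannot be thermal on any accelerated worldline once it
couples to both sounds, however the two couplings are modulated. With three
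channels it can. On the hyperbola of second sound, with $\gamma=u_2^2/u_1^2$,
\beq
   G_1=\frac{1+\gamma}2+\frac{1-\gamma}2\left(\cosh\kappa\tau\,
   \cosh\kappa\tau'+\sinh\kappa\tau\,\sinh\kappa\tau'\right)\ .
\eeq
This kernel has rank three, and the resulting detector reads both sounds at
the single temperature $T_2$. On the other hand, $\Im t$ is unbounded on every
strip for this worldline. So if $T_0>0$, no detector that keeps proper time on
the full hyperbola is thermal, at any temperature.

We can now settle the case of an ion which keeps Newtonian time, $\tau=t$.
Since $t=\kappa^{-1}\ln y$ is not rational, part (ii) shows that {\em in the
ground state no such detector with finitely many channels is thermal}. This
holds for every subsonic trajectory, every modulation and every order of
derivative coupling.

With infinitely many channels, or with noise, the answer changes. For
$\tau=t$, Eq.~(\ref{adm}) says that $|\Im\vec x(z)|$ is at most $u\,\Im z$
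and at most $u(1/2T_0-\Im z)$. In particular $T\ge T_0$. The function
$\Im\vec x$ is bounded and harmonic, and it vanishes on the real axis. Call its
values on the upper edge of the strip $\vec w/2T$. The normal derivative of
the Poisson formula at the real axis gives the velocity,
\beq
   \vec v(t)=\int K(t-s)\,\vec w(s)\,\d s\ ,\qquad
   K(t)=\frac{\pi T}{2\cosh^2\pi Tt}\ ,\qquad
   |\vec w|\le\vartheta u\ , \label{newt}
\eeq
where $\vartheta=\min(1,\,T/T_0-1)$, and $\vartheta=1$ if $T_0=0$. Conversely,
Eq.~(\ref{newt}) and the maximum principle give
$|\Im\vec x|\le\vartheta u\,\Im z$, which implies Eq.~(\ref{adm}). So
Eq.~(\ref{newt}) lists all admissible Newtonian motions.

Since $\int|K'|\,\d t=\pi T$, the acceleration never exceeds
$\pi\vartheta uT$. If $\alpha$ is the peak acceleration, this bound reads
\beq
   T\ \ge\ \max\left\{T_*\ ,\ \frac{T_0}2+\sqrt{\frac{T_0^2}4+T_0T_*}
   \right\}\ ,\qquad T_*=\frac{\hbar\,\alpha}{\pi k_Bu}\ . \label{Tmin}
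\eeq
Equality holds for the rectilinear motion $v=\vartheta u\tanh\pi Tt$, on which
part (i) supplies an exactly thermal detector. Eq.~(\ref{Tmin}) is therefore
the sharp Newtonian counterpart of Eq.~(\ref{DU}). In the ground state the
Newtonian clock costs exactly a factor of two. In a warm fluid the threshold
is $T_0+T_*$ to first order in $T_*/T_0$.

Two familiar trajectories have their own thresholds. The first is Comer's
hyperbola $x=u(t^2+u^2/\alpha^2)^{1/2}$, now with the Newtonian clock. It is
holomorphic for $0<\Im t<u/\alpha$, satisfies $|\Im x|\le u\,\Im t$ there, and
has a branch point at $t=iu/\alpha$. Its speed tends to $u$, which requires
$\vartheta=1$. It thus carries a thermal detector if and only if
$T\ge\max(\pi T_a,2T_0)$. Unlike the proper-time effect, this one survives in
a warm fluid.

The second is a circle of radius $R$ and angular velocity $\Omega$, for which
$|\Im\vec x|=R\sinh(\Omega\,\Im z)$. At $T_0=0$ it carries a thermal detector
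if and only if
\beq
   \frac{\sinh(\Omega/2T)}{\Omega/2T}\le\frac u{R\,\Omega}\ .
\eeq
The threshold is the large-gap temperature of Biermann {\em et al.}
\cite{biermann}, their Eq.~(3.5) converted to laboratory time. The kernel $G$
here depends only on $t-t'$. A stationary noise in the coupling thus turns
their asymptotic temperature into an exact one at every gap, and no local
coupling can produce a lower exact temperature.

These results have definite limits. They concern pointlike detectors, treated
to lowest order, in linear hydrodynamics without dissipation or dispersion.
In real helium second sound exists only at $T_0>0$ and at low frequencies, so
our ground-state statements about it refer to the model. For $T_0>0$ we have
proved sufficiency only for rectilinear motion, and we have not counted the
channels. Finally, a modulated coupling is an external drive and can supply
energy to the detector. An exactly thermal reading is therefore not in itself
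evidence of a horizon, and the circular orbit has none. What the horizon
provides is the economy of part (iii): among accelerated worldlines, only on
a hyperbola is a single monopole channel enough.

\section*{Appendix: Detectors with Finitely Many Channels}

Throughout, $T_0=0$, and sums over $a$ run over the coupled sounds. If an
admissible $X$ is rational in $y$, then $P$ has finitely many atoms and no
other part. The kernel $G_a$ then has finite rank, which proves one half of
part (ii).

For the other half, take a thermal detector with finitely many channels. Let
$N$ be the highest order of derivative that occurs. Let $Z(\tau)$ be the
finite list consisting of $y$, $X$ and all coefficients of the $D_{ja}$. For
$\tau\ne\tau'$ the function $W$ is real and symmetric, so its antisymmetric
part is supported at $\tau=\tau'$. Hence $F(-E)-F(E)$ is an odd polynomial
$\Pi(E)$, and detailed balance gives $F=\Pi(E)/(e^{E/T}-1)$. It follows that
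$W$ is a polynomial in $\partial_\tau^2$ applied to the kernel in
Eq.~(\ref{planck}). We thus have an identity
\beq
   \sum_a\frac{R_a(Z,Z')}{\sigma_a(X-X')^{2N+1}}={\cal R}(y'/y)\ .
   \label{ident}
\eeq
The left side is $W$ computed from its definition, with real polynomials
$R_a$. On the right, ${\cal R}$ is a rational function whose only pole is at
$1$.

We need the leading singularity of the left side. For timelike $X$,
$1/\sigma_a(X)$ is the average of $(t-\vec n\cdot\vec x/u_a)^{-2}$ over unit
vectors $\vec n$. Let $Z'$ move away from $Z$ along any smooth real path with
parameter $\epsilon$, and let the $X$-components $Y$ of its initial velocity
lie in the interior of $V$. Differentiating under the average, we find that
the left side is $\epsilon^{-2N-2}(Q(Y)+o(1))$, where
\beq
   Q(Y)=c_N\sum_{j,a}\int\d^2n\;
   \frac{p_{ja}(\vec n)^2}{(Y^0-\vec n\cdot\vec Y/u_a)^{2N+2}}\ ,\qquad
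   c_N\ne0\ . \label{Q}
\eeq
Here $p_{ja}$ is the part of $D_{ja}$ of order $N$, with
$(\partial_t,\nabla)$ replaced by $(1,-\vec n/u_a)$. It is a sum of
homogeneous polynomials of degrees $N$ and $N-1$, so unless it is zero it
vanishes only on a null set of the sphere. Use the worldline itself as the
path, at a time when some $p_{ja}\ne0$. This shows that the pole of
${\cal R}$ has order exactly $2N+2$. By Eq.~(\ref{ident}), some $p_{ja}$ is
then nonzero at every time.

Next we show that $X$ is algebraic in $y$. To each open interval $I$ associate
the ideal of real polynomials that vanish on $Z(I)$. By Hilbert's basis
theorem we may choose $I$ so that this ideal does not grow when $I$ shrinks.
The ideal is then prime, because a product of continuous functions can vanish
on $I$ only if one factor vanishes on a subinterval. Let ${\cal V}$ be its
complex zero set. This is an irreducible variety, invariant under complex
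conjugation, in which $Z(I)$ is Zariski dense. With its denominators cleared,
Eq.~(\ref{ident}) therefore holds on all of ${\cal V}\times{\cal V}$.

Suppose that some component $X^\mu$ is not algebraic in $y$. Then
$\d y\wedge\d X^\mu\ne0$ on a nonempty Zariski open set of regular points of
${\cal V}$ \cite{mumford}, and this set contains some $Z(\tau)$. Near that
point the real points of ${\cal V}$ form a manifold. It has a tangent vector
whose $y$-component is zero and whose $X$-components $Y$ are not all zero. Add
$s$ times this vector to $\dot Z(\tau)$, for small $s$, and follow a real path
in ${\cal V}$ with the resulting velocity. The leading term on the right of
Eq.~(\ref{ident}) does not depend on $s$, so $Q(\dot X+sY)$ is constant. But
Eq.~(\ref{Q}) gives
\beq
   \left.\frac{\d^2}{\d s^2}Q(\dot X+sY)\right|_{s=0}
   =(2N+2)(2N+3)\,c_N\sum_{j,a}\int\d^2n\;
   \frac{p_{ja}^2\,(Y^0-\vec n\cdot\vec Y/u_a)^2}
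   {(\dot t-\vec n\cdot\dot{\vec x}/u_a)^{2N+4}}\ne0\ .
\eeq
This contradiction shows that $X$ is algebraic in $y$.

By part (i) and Eq.~(\ref{nev}), $X(y)$ is holomorphic off the cut $y\le0$.
Being algebraic, it continues across the cut from above at all but finitely
many points. Suppose that $\Im t(\lambda+i0)>0$ for infinitely many
$\lambda<0$. The projection of ${\cal V}$ to the algebraic curve traced by
$(y,X(y))$ is dominant, so it has local holomorphic sections over all but
finitely many points \cite{mumford}. We can therefore choose one such
$\lambda$, and a holomorphic map $\tilde Z(y)$ into ${\cal V}$, defined near
$\lambda$ and lying over $(y,X(y))$.

Insert $\tilde Z(\lambda+i\epsilon)$ and its complex conjugate into
Eq.~(\ref{ident}). The right side has the exact order $\epsilon^{-2N-2}$. On
the left the numerators are bounded. Eq.~(\ref{nev}) gives
$\Im U_{\vec n}(\lambda+i\epsilon)\ge c\,\epsilon\,
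(\d U_{\vec n}/\d y)(1)$, with $c>0$ independent of $\vec n$. The last factor
has a positive lower bound because the motion is subsonic. Hence
\beq
   |\sigma_a(X-\bar X)|=4\big(\Im t-|\Im\vec x|/u_a\big)
   \big(\Im t+|\Im\vec x|/u_a\big)\ge c''\epsilon\ ,\qquad c''>0\ ,
\eeq
and the left side is only $O(\epsilon^{-2N-1})$, a contradiction. So $\Im t$,
and with it $\Im\vec x$, vanishes at all but finitely many points of the cut.
By reflection $X(y)$ is single valued, and a single-valued algebraic function
is rational. This completes part (ii).

For part (iii), let $O=g_1\psi_1+g_2\psi_2$. By part (ii), $P$ consists of
finitely many nonzero atoms $P_\lambda$. Since $N=0$, $W$ is a multiple of
the kernel in Eq.~(\ref{planck}), so
\beq
   \sum_a\frac{g_a(\tau)g_a(\tau')}{G_a(\tau,\tau')}=c>0\ . \label{single}
\eeq
By Eq.~(\ref{G}), the rank of $G_a$ is the dimension of the span of those
$b_\lambda b_{\lambda'}$ for which $\eta_a(P_\lambda,P_{\lambda'})>0$. These
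products are rational in $y$, and different unordered pairs give functions
that are not proportional.

If only one sound is coupled, Eq.~(\ref{single}) says that $G_a$ has rank one.
Then exactly one pair contributes. Two nonzero vectors of $V_a$ are orthogonal
only when they are null and parallel. So $P$ is either one timelike atom or
two independent null atoms, and these are the two forms in Eq.~(\ref{one}). In
the second, $\beta_2$ is a M\"obius function of $\beta_1$ with a finite pole.
Thus $(\beta_1-c_1)(\beta_2-c_2)$ is constant for suitable $c_1$ and $c_2$,
which describes a hyperbola.

If both sounds are coupled, the atoms lie in $V_2$ and every pair contributes
to $G_1$. Two distinct atoms would give three independent functions
$b_\lambda^2$, $b_\lambda b_{\lambda'}$ and $b_{\lambda'}^2$. It is therefore
enough to show that $G_1$ has rank at most two. Consider the two-component
vectors $(g_a(\tau')/G_a(\tau,\tau'))_{a=1,2}$. Suppose first that, for every
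$\tau$, they are parallel for all $\tau'$. Then Eq.~(\ref{single}) makes them
independent of $\tau'$, and $G_1$ has rank one. Otherwise two values of
$\tau'$ give two independent linear equations for $g_1(\tau)$ and
$g_2(\tau)$, whose solutions are rational in $y$. Eq.~(\ref{single}) can be
rewritten as
\beq
   \big[cG_1-g_1(\tau)g_1(\tau')\big]\big[cG_2-g_2(\tau)g_2(\tau')\big]
   =(g_1g_2)(\tau)\,(g_1g_2)(\tau')\ .
\eeq
The right side is not zero, and every denominator is a polynomial in $y$ times
a polynomial in $y'$. By unique factorization in $\mathbb R[y,y']$, the first
bracket is a function of $y$ times a function of $y'$. Hence $G_1$ has rank at
most two, and $P$ is a single atom.

Conversely, for the first form in Eq.~(\ref{one}) every $G_a$ has rank one.
For the second form this is true of the sound for which $\ell_1$ and $\ell_2$
are null. In either case Eq.~(\ref{expand}) supplies a thermal detector with
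one channel, which completes part (iii).

\end{document}
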